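# Hitting probabilities for non-linear systems of stochastic waves via Itô's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalang and Sanz-Solé bounded the probability that a $d$-dimensional non-linear stochastic wave, in spatial dimension $k\le3$, visits a given set: from above by a Hausdorff measure, and from below by a capacity. We give a short proof of both bounds which needs only Lipschitz coefficients and no Malliavin calculus. Its main step is a differential inequality for the expectation of a Gaussian kernel. The same proof brings the index of the capacity arbitrarily close to its Gaussian value. For Riesz noise with exponent $\beta$, points are therefore non-polar whenever $d(2-\beta)<2(k+1)$.

**Keywords:** hitting probabilities, stochastic wave equation, capacity, Hausdorff measure.

*Mathematics Subject Classification:* 60H15, 60J45.

## 1. Introduction

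Fix $T>0$ and $k\in\{1,2,3\}$, and let $u$ be the $\mathbb R^d$-valued solution on $[0,T]\times\mathbb R^k$ of

$$(\partial_t^2-\Delta_x)u=\sigma(u)\dot M+b(u),\qquad u(0,\cdot)=\partial_tu(0,\cdot)=0.\tag{1.1}$$

The $d$ components of $\dot M$ are independent Gaussian noises, white in time, with spatial covariance $f(x-y)$. The function $f\ge0$ is the Fourier transform of a non-zero measure $\mu\ge 0$ with $\int(1+|\xi|^2)^{-1}\mu(d\xi)<\infty$. The main example is

**(C1)** $f(x)=|x|^{-\beta}$ with $\beta\in\,]0,2\wedge k[$, so that $\mu(d\xi)=c|\xi|^{\beta-k}d\xi$.

We put $\gamma=(2-\beta)/2$. Our standing assumption on the coefficients is

**(P)** $\sigma$ and $b$ are Lipschitz, $\sigma$ is bounded, and $|\lambda^{\sf T}\sigma(z)|\ge\rho_0|\lambda|$ for some $\rho_0>0$ and all $\lambda,z\in\mathbb R^d$.

Suppose that (C1) holds, $\sigma$ is constant and $b=0$. Then $P\{u(I\times K)\cap A\neq\emptyset\}$ lies, up to constants, between the capacity and the Hausdorff measure of $A$ of index $d-(k+1)/\gamma$ [7]. For smooth coefficients satisfying (P), Dalang and Sanz-Solé [8, Theorems 2.1 and 4.3] proved the upper bound with any smaller index, also for several other covariances. They proved the lower bound with index

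$$d+\frac{4d^2}{2-\beta}+\delta-\frac{2(k+1)}{2-\beta},\qquad\delta>0.\tag{1.2}$$

Their proof goes through the eigenvalues of the Malliavin matrix of a pair of values of $u$, and uses the positivity theorem of E. Nualart [15]. Malliavin calculus has since given sharp lower bounds for systems of heat equations [4]. We know of no later improvement for (1.1).

We prove both theorems of [8] under (P) alone, and without the term $4d^2/(2-\beta)$. The removal of this term matters: the index (1.2) is smaller than $d$, as it must be for a capacity to be positive, only if $d=1$.

Section 2 contains the upper bound and the main tool. We view $u(t,x)$ as the terminal value of a semimartingale and evaluate along it a Gaussian kernel, with $\sigma$ frozen at the target point. If $\psi$ is the expectation of the result, the formula of Itô and the inequality of Hölder bound the derivative of $\psi^{1/p}$. For large $p$ this bound is integrable up to the terminal time.

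Section 3 obtains the lower bound by the second moment method, and the same tool estimates both moments. A random weight turns the kernel into a supermartingale, so that two points need only be followed up to the earlier of their two times. Two estimates on the fundamental solution are placed in Section 4.

Several ingredients are borrowed.

- Freezing at the target point comes from Levi's parametrix method. Following a Wiener functional along its time evolution is the approach to density bounds of Kohatsu-Higa [12] and Bally [2].
- Frozen coefficients give densities without Malliavin calculus in Fournier and Printems [9], and for wave equations in Sanz-Solé and Süß [17].
- Finite-dimensional shifts of the noise are a classical route to positivity [1, 15].
- The Hölder exponents below are known in most cases [6, 11, 14]. The change of variables in Lemma 4.1 is taken from [6, 11].
- Lemma 4.2 combines Pitt's argument for local nondeterminism [16] with the integration over directions of Lee and Xiao [13].
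- The covering and second moment schemes are standard; see [7].

Theorems 2.1 and 3.1, applied to singletons, close the interval of dimensions left open in [8], except for the critical one.

**Corollary 1.1.** *Assume (P) and (C1). Points are polar for $u$ on $]0,T]\times\mathbb R^k$ if $d(2-\beta)>2(k+1)$, and non-polar if $d(2-\beta)<2(k+1)$.*

We now fix the notation. The Hausdorff measure of dimension $\kappa$ is $\mathscr H_\kappa$, with $\mathscr H_\kappa=\infty$ for $\kappa<0$. Let $\mathsf K_\kappa(r)$ be $r^{-\kappa}$, $\log(c/r)$ or $1$ according as $\kappa>0$, $\kappa=0$ or $\kappa<0$, with $c$ so large that $\mathsf K_0\ge1$ on the distances considered. Then $1/\mathrm{Cap}_\kappa(A)$ is the infimum, over probability measures $\pi$ on $A$, of
$$\mathcal E_\kappa(\pi)=\iint\mathsf K_\kappa(|z-z'|)\,\pi(dz)\pi(dz').$$

The noise $M$ is a cylindrical Wiener process on $\mathcal H^d$, where
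$$\|\varphi\|_{\mathcal H}^2=\int|\mathcal F\varphi|^2d\mu=\iint f(w-w')\,\varphi(dw)\varphi(dw')$$
for signed measures whose total variation has finite energy. For a matrix $H$ with entries in $\mathcal H$, put $(HH^*)_{il}=\sum_j\langle H_{ij},H_{lj}\rangle_{\mathcal H}$ and $\|H\|^2_{\mathcal H}=\operatorname{tr}HH^*$. If $H$ is predictable and bounded, $\int H\,dM$ is a martingale with bracket $\int HH^*dr$ [5].

We write $\|\cdot\|_p$ for the $L^p(\Omega)$-norm, and $\|H\|_{\mathcal H,p}$ for that of $\|H\|_{\mathcal H}$. Since $f\ge0$, Minkowski's inequality gives, for a random field $Z$, measures $|\varphi|\le\bar\varphi$ and $p\in[2,\infty]$,

$$\|Z\varphi\|_{\mathcal H,p}\le\|\bar\varphi\|_{\mathcal H}\sup_{w\in\operatorname{supp}\varphi}\|Z(w)\|_p.\tag{1.3}$$

The fundamental solution $G(h)$ has Fourier transform $\sin(h|\xi|)/|\xi|$. It is $h$ times the image, under $\omega\mapsto h\omega$, of the probability measure $\nu=G(1)$ on the closed unit ball. Put $g(h)=\int_0^h\|G(\rho)\|_{\mathcal H}^2d\rho$. The Fourier transform shows that for $h\le T$,

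$$g'(h)\le C,\qquad g(h)\ge ch^3,\qquad\text{and}\quad g'(h)=ch^{2\gamma}\ \text{ under (C1)}.\tag{1.4}$$

Throughout, $v=(t,x)$ and $v'=(s,y)$ with $s\le t$, the letter $r$ denotes the running time, and
$$\Delta=t-s+|x-y|,\qquad h=(t-r)_+,\qquad h'=(s-r)_+.$$
Let $G_v(r)$ be the translate of $G(h)$ by $x$. The Fourier transform also gives

$$\|G_v(r)-G_{v'}(r)\|_{\mathcal H}^2\le\int\min(\Delta^2,4|\xi|^{-2})\,\mu(d\xi),\tag{1.5}$$

and the right-hand side equals $C\Delta^{2\gamma}$ under (C1). Finally, put

$$X_v(r)=\int_0^rG_v(\rho)\sigma(u(\rho,\cdot))\,dM_\rho+\int_0^rB_v(\rho)\,d\rho,\qquad B_v(r)=h\int b(u(r,x+h\omega))\,\nu(d\omega).$$

Equation (1.1) means that $u(v)=X_v(t)$ for all $v$. Picard iteration [3, Theorem 13], [5] gives a unique solution. It satisfies $\sup_v\|u(v)\|_p<\infty$ for all $p$, and its law is determined by that of the noise. Apart from this, only textbook results are used.

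## 2. Upper bounds on hitting probabilities

Besides (C1), the covariances treated in [8] are the following.

**(C1')** $\int(1+|\xi|^2)^{-\alpha_0}\mu(d\xi)<\infty$ for some $\alpha_0\in\,]0,1[$.

**(C2)** $k=2$, $f$ is radial, and $\int_{|x|\le1}|x|^{-\eta_0}f(x)\,dx<\infty$ for some $\eta_0\in\,]0,1[$.

**(C3)** $f(x)=f_0(x)|x|^{-\beta}$ with $\beta\in\,]0,2\wedge k[$. Here $f_0$ is bounded, positive and $\mathcal C^1$, and $\nabla f_0$ is bounded and Hölder continuous with exponent $\mu_0\in\,]0,1]$.

We distinguish four cases, each with an exponent $\bar\alpha$.

| Case | Hypotheses | $\bar\alpha$ |
|---|---|---|
| 1 | $\sigma$ constant, (C1') | $1-\alpha_0$ |
| 2 | $k=1$, (C3) | $\gamma$ |
| 3 | $k=2$, (C2) | $\eta_0/2$ |
| 4 | $k\in\{2,3\}$, (C3) | $\gamma\wedge\frac{1+\mu_0}2$ |

Condition (C1) is (C3) with $f_0=1$ and $\mu_0=1$, so it gives $\bar\alpha=\gamma$ for every $k$. We set $\theta=\bar\alpha/2\le1/2$.

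**Theorem 2.1.** *Assume (P) and one of Cases 1–4. Let $I\subset\,]0,T]$ and $K\subset\mathbb R^k$ be compact, and let $\zeta>0$. There is $C$ such that for every Borel set $A\subset\mathbb R^d$,*
$$P\{u(I\times K)\cap A\ne\emptyset\}\le C\,\mathscr H_{d-\zeta-(k+1)/\bar\alpha}(A).$$

### 2.1 Moments of increments

**Proposition 2.2.** *For $\alpha\in\,]0,\bar\alpha[$ and $p\ge2$, there is $C$ such that for $\Delta\le1$ and all $r$,*
$$\|X_v(r)-X_{v'}(r)\|_p+\|B_v(r)-B_{v'}(r)\|_p\le C\Delta^\alpha.$$
*In particular, $\|u(v)-u(v')\|_p\le C\Delta^\alpha$.*

*Proof.* Let $m(r)=\sup_{|w-w'|\le\Delta}\|u(r,w)-u(r,w')\|_p$. By Lemma 4.1 and the formula for $B_v$,
$$\|(G_v-G_{v'})\sigma(u)\|_{\mathcal H,p}+\|B_v-B_{v'}\|_p\le C(\Delta^\alpha+m(r)).$$
Burkholder's inequality then gives
$$\|X_v(r)-X_{v'}(r)\|_p^2\le C\Delta^{2\alpha}+C\int_0^rm(\rho)^2d\rho.$$
Applied to pairs with $s=t=r$, this bounds $m(r)^2$ by the same expression. Gronwall's lemma yields $m\le C\Delta^\alpha$, and the claims follow. $\square$

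Since also $\|X_v(r)-X_v(r')\|_p\le C|r-r'|^{1/2}$, we may take $u$ and $(v,r)\mapsto X_v(r)$ to be continuous. Passing through $u(v)$, we obtain for $r\le t$

$$\|u(r,w)-X_v(r)\|_p\le C(h+|w-x|)^\theta,\qquad\|B_v(r)\|_p\le Ch.\tag{2.1}$$

### 2.2 Comparison with a Gaussian kernel

Let $Y$ be a process on $[r_0,r_1]$, with values in $\mathbb R^d$ or $\mathbb R^{2d}$, such that
$$dY=(H+R)\,dM+B\,dr.$$
Here $H$ is deterministic, $R$ and $B$ are predictable, $\|H\|_{\mathcal H}+\|R\|_{\mathcal H}$ is bounded, and $B$ is bounded in every $L^p(\Omega)$. Let $\Sigma(r)$ be deterministic positive definite matrices with $\Sigma'=-HH^*$, and let $\mathcal N_\Sigma$ be the centered Gaussian density with covariance $\Sigma$. For $p\ge2$, define

$$F=\mathcal N_\Sigma(Y),\qquad\Lambda=\Sigma^{-1/2},\qquad W=e^{-|\Lambda Y|^2/(8p)},$$
$$\Xi=\|\Lambda H\|_{\mathcal H}\|\Lambda R\|_{\mathcal H}+\|\Lambda R\|_{\mathcal H}^2+|\Lambda B|,$$
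$$V=(1+|\Lambda Y|^2)\,\Xi,\qquad\Pi(r)=\exp\Big(-\int_{r_0}^rV\,d\rho\Big).$$

**Lemma 2.3.** *The process $F\Pi$ is a supermartingale. Both $\psi(r)=E[F(r)]$ and $\psi(r)=E[F(r)\Pi(r)]$ satisfy*
$$|\psi(r_1)^{1/p}-\psi(r_0)^{1/p}|\le C_{p,d}\int_{r_0}^{r_1}(\det\Sigma)^{-1/(2p)}\,\|W^3\Xi\|_p\,dr.$$

*Proof.* We have $\partial_r\mathcal N_\Sigma=-\frac12\operatorname{tr}(HH^*\nabla^2\mathcal N_\Sigma)$. By Itô's formula, $dF=FV_0\,dr+d(\text{martingale})$, where
$$V_0=\tfrac12\operatorname{tr}\big[(HR^*+RH^*+RR^*)(\Sigma^{-1}YY^{\sf T}\Sigma^{-1}-\Sigma^{-1})\big]-B\cdot\Sigma^{-1}Y.$$
The martingale is a true one because $\nabla\mathcal N_\Sigma$ is bounded. The Cauchy–Schwarz inequality gives $|V_0|\le V$. Thus the drift $F\Pi(V_0-V)$ of $F\Pi$ lies in $[-2F\Pi V,0]$, which proves the first claim.

For either choice of $\psi$, Hölder's inequality and $\Pi\le1$ give $|\psi'|\le2\psi^{1-1/p}\|F^{1/p}V\|_p$. As $\psi>0$, this means that
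$$|(\psi^{1/p})'|\le\tfrac2p\|F^{1/p}V\|_p.$$
Finally, $F^{1/p}\le(\det\Sigma)^{-1/(2p)}W^4$ and $(1+|\Lambda Y|^2)W\le C_p$. $\square$

Given $v$, $z\in\mathbb R^d$, $\varepsilon\in\,]0,1]$ and $r_0\in[0,t]$, apply this on $[r_0,t]$ with
$$Y=X_v-z,\qquad H=G_v\sigma(z),\qquad R=G_v[\sigma(u)-\sigma(z)],\qquad B=B_v,$$
$$\Sigma=S^2\sigma(z)\sigma(z)^{\sf T},\qquad S(r)^2=\varepsilon^2+g(t-r).$$
Denote the resulting processes by $F^\varepsilon_{v,z}$ and $\Pi^\varepsilon_{v,z}$. Thus $F^\varepsilon_{v,z}(t)$ is a Gaussian kernel of width $\varepsilon$, evaluated at $u(v)-z$.

**Proposition 2.4.** *Let $p\ge3d/\theta$. For both choices of $\psi$, and with $C$ independent of $v,z,\varepsilon,r_0$,*
$$|\psi(t)^{1/p}-\psi(r_0)^{1/p}|\le C\,S(r_0)^{\theta/3}.$$

*Proof.* By (1.4), $S$ is bounded and $h\le CS^{2/3}$. Since $W|Y|\le CS$, (2.1) gives, for $|w-x|\le h$,
$$\|W[\sigma(u(r,w))-\sigma(z)]\|_p\le C(h^\theta+S)\le CS^{2\theta/3}.$$
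By (1.3), therefore,
$$\|\Lambda H\|_{\mathcal H}+\|\Lambda R\|_{\mathcal H}\le Cg'(h)^{1/2}S^{-1},\qquad\|W\Lambda R\|_{\mathcal H,p}\le Cg'(h)^{1/2}S^{2\theta/3-1}.$$
Also $\|\Lambda B\|_p\le Ch/S$ and $(\det\Sigma)^{-1/(2p)}\le CS^{-\theta/3}$. So the integrand in Lemma 2.3 is at most
$$Cg'(h)S^{\theta/3-2}+Ch^{-(1+\theta)/2}.$$
Since $g'(h)\,dr=-d(S^2)$, the first term integrates to at most $CS(r_0)^{\theta/3}$. The second integrates to $C(t-r_0)^{(1-\theta)/2}\le CS(r_0)^{(1-\theta)/3}$, and $1-\theta\ge\theta$. $\square$

### 2.3 Proof of Theorem 2.1

Take $r_0=0$ in Proposition 2.4. Since $F^\varepsilon_{v,z}(0)\le Cg(\min I)^{-d/2}$, we get $E[F^\varepsilon_{v,z}(t)]\le C$. Hence

$$P\{|u(v)-z|\le2\varepsilon\}\le C\varepsilon^d\qquad(v\in I\times K,\ z\in\mathbb R^d,\ \varepsilon\le1).\tag{2.2}$$

Define $\alpha<\bar\alpha$ by $(k+1)/\alpha=\zeta+(k+1)/\bar\alpha$, and fix $\alpha'\in\,]\alpha,\bar\alpha[$. By Proposition 2.2 and Kolmogorov's theorem, the $\alpha'$-Hölder seminorm $\Gamma$ of $u$ on $I\times K$ has moments of all orders.

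Choose an $\varepsilon^{1/\alpha}$-net of $I\times K$ with at most $C\varepsilon^{-(k+1)/\alpha}$ points. If $u(I\times K)$ meets the ball $B_\varepsilon(z)$, then either $\Gamma\varepsilon^{\alpha'/\alpha}>\varepsilon$, or $|u(v)-z|\le2\varepsilon$ at some point $v$ of the net. The first event has probability $O(\varepsilon^d)$ by Markov's inequality. By (2.2),
$$P\{u(I\times K)\cap B_\varepsilon(z)\ne\emptyset\}\le C\varepsilon^{d-(k+1)/\alpha}.$$
Summing over a cover of $A$ by small balls proves the theorem. $\square$

## 3. Lower bounds on hitting probabilities

In this section (C1) holds, so $\theta=\gamma/2$. Let $I\subset\,]0,T]$ be a compact interval of positive length, and let $K\subset\mathbb R^k$ be a compact set of positive Lebesgue measure. Let $\mathcal D$ be one of the sets
$$I\times K,\qquad I\times\{x_0\},\qquad\{t_0\}\times K\qquad(x_0\in\mathbb R^k,\ t_0\in I),$$
and let $n$ be $k+1$, $1$ or $k$, respectively.

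**Theorem 3.1.** *Assume (P) and (C1), and fix $\delta,N>0$. There is $c>0$ such that for every Borel set $A\subset[-N,N]^d$,*
$$P\{u(\mathcal D)\cap A\ne\emptyset\}\ge c\,\mathrm{Cap}_{d+\delta-\frac{2n}{2-\beta}}(A).$$

Replacing $\delta$ by $\delta+4d^2/(2-\beta)$ gives the three statements of [8, Theorem 4.3]. That $I$ and $K$ have positive measure is implicit there, since the proof integrates over them.

Below, $v,v'\in\mathcal D$ and $z,z'\in[-N,N]^d$. Constants are uniform in these points and in $\varepsilon$.

### 3.1 The first moment

Since $p$ can be taken arbitrarily large in Proposition 2.4, any polynomial lower bound on small ball probabilities is a sufficient starting point.

**Lemma 3.2.** *For $\varepsilon\in\,]0,1]$, we have $P\{|u(v)-z|\le\varepsilon\}\ge c\,\varepsilon^{8d}$.*

*Proof.* Choose $L\ge 1$ such that $P\{|u(v)-z|\le L-1\}\ge3/4$ for all $v,z$. Let $0<\ell<1\wedge\min I$, $r_0=t-\ell$ and $\tau(r)=(r-r_0)^2/\ell^2$. For $a\in\mathbb R^d$ with $|a|\le L$, define the control
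$$e^a(r)=2\ell^{-2}\,\sigma\big(u(r_0,x)+\tau(r)a\big)^{-1}a\quad\text{for }r\in\,]r_0,t],$$
and $e^a(r)=0$ otherwise.

Fix $\chi\in\mathcal C_0^\infty(\mathbb R^k)$ equal to $1$ on the unit ball. The functional $\varphi\mapsto\int\chi(w-x)\varphi(dw)$ is continuous on $\mathcal H$, because $\int|\mathcal F\chi|^2|\xi|^{k-\beta}d\xi<\infty$. By Girsanov's theorem, $\dot M+e^a(r)\chi(w-x)$ has the law of $\dot M$ under an equivalent probability $P^a$. As $e^a$ is bounded, the moments of $dP/dP^a$ are bounded by constants depending on $\ell$. Let $u^a$ solve (1.1) with this noise. Then $u^a=u$ up to time $r_0$, and by the Cauchy–Schwarz inequality,

$$P\{|u^a(v)-z|\le\varepsilon\}\le C_\ell\,P\{|u(v)-z|\le\varepsilon\}^{1/2}.\tag{3.1}$$

Put $U^a=u^a-u-\tau a$ on the cone $\{(s,y):r_0\le s\le t,\ |y-x|\le t-s\}$. The measure $G_{(s,y)}(r)$ has mass $s-r$, and $\int_{r_0}^s2\ell^{-2}(s-r)\,dr=\tau(s)$. Hence, on the cone,
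$$\begin{aligned}U^a(s,y)={}&\int_{r_0}^sG_{(s,y)}[\sigma(u^a)-\sigma(u)]\,dM\\&+\int_{r_0}^sdr\int G_{(s,y)}(r,dw)\Big\{b(u^a)-b(u)+\big[\sigma(u^a)-\sigma(u(r_0,x)+\tau a)\big]e^a\Big\}.\end{aligned}$$

Fix $p>4d$. In the next estimates, suprema are over the cone and $C$ does not depend on $\ell$. The stochastic integral has $L^p$-norm at most $C\ell^{1/2}$. Moreover $|e^a|\le C\ell^{-2}$ and $\|u(r,w)-u(r_0,x)\|_p\le C\ell^\theta$. So $m(s)=\sup_y\|U^a(s,y)\|_p$ satisfies
$$m(s)\le C\ell^\theta+C\ell^{-1}\int_{r_0}^sm(r)\,dr.$$
Next, subtract the equations for $u^a$ and $u^{a'}$, and use $|e^a-e^{a'}|\le C\ell^{-2}|a-a'|$. This shows that $m_1(s)=\sup_y\|u^a(s,y)-u^{a'}(s,y)\|_p$ satisfies
$$m_1(s)^2\le C|a-a'|^2+C\ell^{-1}\int_{r_0}^sm_1(r)^2\,dr.$$
Gronwall's lemma gives $m\le C\ell^\theta$ and $m_1\le C|a-a'|$. Consequently
$$\|U^a(v)-U^{a'}(v)\|_p\le C\ell^{\theta/2}|a-a'|^{1/2},\qquad U^0=0.$$
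By Kolmogorov's theorem we can now fix $\ell$ so small that, with probability at least $3/4$, a continuous version of $a\mapsto U^a(v)$ satisfies
$$|U^a(v)|\le1,\qquad|U^a(v)-U^{a'}(v)|\le|a-a'|^{1/4}\qquad\text{for all }a,a'.$$

With probability at least $1/2$, these bounds hold and $|u(v)-z|\le L-1$. Then $a\mapsto z-u(v)-U^a(v)$ maps the ball $\{|a|\le L\}$ into itself. By Brouwer's theorem it has a fixed point $a^*$, which means that $u^{a^*}(v)=z$. It follows that $|u^a(v)-z|\le\varepsilon$ whenever $|a-a^*|\le(\varepsilon/2)^4$. Therefore
$$\int_{|a|\le L}P\{|u^a(v)-z|\le\varepsilon\}\,da\ge c\,\varepsilon^{4d},$$
and (3.1) completes the proof. $\square$

**Proposition 3.3.** *There are $h_0,\varepsilon_0,c_0>0$ such that, with $r_0=t-h_0$ in the definition of $\Pi^\varepsilon_{v,z}$,*
$$E[F^\varepsilon_{v,z}(t)\,\Pi^\varepsilon_{v,z}(t)]\ge c_0\qquad\text{for all }\varepsilon\le\varepsilon_0.$$

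*Proof.* Let $p=50d/\theta$, so that $15d/p<\theta/3$. Let $h_0<1\wedge\min I$ be small and put $\varepsilon_0^2=g(h_0)$. The constants $c,C$ below do not depend on $h_0$, and we omit the indices $v,z$.

Lemma 3.2 gives $E[F^{\varepsilon_0}(t)]\ge c\varepsilon_0^{7d}$. If $h_0$ is small enough, Proposition 2.4 then gives $E[F^{\varepsilon_0}(r_0)]\ge c\varepsilon_0^{7d}$, with a smaller $c$.

For $\varepsilon\le\varepsilon_0$ we have $\varepsilon_0^2\le\varepsilon^2+g(h_0)\le2\varepsilon_0^2$. Comparing the Gaussian densities, $F^\varepsilon(r_0)\ge c\varepsilon_0^d\,F^{\varepsilon_0}(r_0)^2$. By Jensen's inequality, $E[F^\varepsilon(r_0)]\ge c\varepsilon_0^{15d}$. A second use of Proposition 2.4 yields
$$E[F^\varepsilon(t)\Pi^\varepsilon(t)]^{1/p}\ge c\varepsilon_0^{15d/p}-C\varepsilon_0^{\theta/3},$$
and the right-hand side is positive for small $h_0$. $\square$

### 3.2 The second moment

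**Proposition 3.4.** *For each $\eta>0$, there is $C$ such that for $s\le t$, $0<\Delta\le1$ and $\varepsilon\in\,]0,1]$,*
$$E[F^\varepsilon_{v,z}(s)\,F^\varepsilon_{v',z'}(s)]\le C\Delta^{-\eta}\,(\Delta^\gamma+|z-z'|)^{-d}.$$

*Proof.* Fix $p=4d/\theta$, and then $\alpha\in\,]\theta,\gamma[$ such that $\eta_1=\gamma-\alpha\le\eta/(3p)$. Let $z_r=z$ if $h<\Delta$, and $z_r=z'$ otherwise. We apply Lemma 2.3 on $[0,s]$ to $Y=(Y_1,Y_2)$, with

$$\begin{aligned}Y_1&=X_v-X_{v'}-(z-z'),&Y_2&=X_{v'}-z',\\H_1&=G_v\sigma(z_r)-G_{v'}\sigma(z'),&H_2&=G_{v'}\sigma(z'),\\R_1&=G_v[\sigma(u)-\sigma(z_r)]-R_2,\qquad&R_2&=G_{v'}[\sigma(u)-\sigma(z')],\\B_1&=B_v-B_{v'},&B_2&=B_{v'}.\end{aligned}$$

Let $\Sigma(s)$ be the covariance of $(\xi-\xi',\xi')$, where $\xi$ and $\xi'$ are independent Gaussian vectors with covariances $(\varepsilon^2+g(t-s))\sigma(z)\sigma(z)^{\sf T}$ and $\varepsilon^2\sigma(z')\sigma(z')^{\sf T}$. Put $\Sigma(r)=\Sigma(s)+\int_r^sHH^*d\rho$. Then $F(s)=F^\varepsilon_{v,z}(s)F^\varepsilon_{v',z'}(s)$.

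*Step 1: the covariance.* By (1.4) if $h<\Delta$, and by (1.5) otherwise, $\|H_1\|_{\mathcal H}\le C(h\wedge\Delta)^\gamma$. Also $\|H_2\|_{\mathcal H}\le Ch'^\gamma$.

For $\lambda_1,\lambda_2\in\mathbb R^d$, let $q=\|\lambda_1^{\sf T}H_1+\lambda_2^{\sf T}H_2\|_{\mathcal H}$. Lemma 4.2, applied to each entry, and (P) give $q\ge c|\lambda_1|(h\wedge\Delta)^\gamma$. Hence also
$$|\lambda_2|h'^\gamma\le C\|\lambda_2^{\sf T}H_2\|_{\mathcal H}\le C(q+\|\lambda_1^{\sf T}H_1\|_{\mathcal H})\le Cq.$$
Writing $\asymp$ for equivalence of quadratic forms up to constants, we have shown that
$$HH^*\asymp\operatorname{diag}\big((h\wedge\Delta)^{2\gamma}I_d,\ h'^{2\gamma}I_d\big).$$
Moreover $\Sigma(s)\asymp\operatorname{diag}((\varepsilon^2+g(t-s))I_d,\ \varepsilon^2I_d)$, and $t-s\le\Delta$. Integration gives

$$\Sigma\asymp\operatorname{diag}(S_1^2I_d,\ S_2^2I_d),\qquad S_1=\varepsilon+h^{1/2}(h\wedge\Delta)^\gamma,\quad S_2=\varepsilon+h'^{1/2+\gamma}.\tag{3.2}$$

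Thus, up to constants, $\Lambda$ divides the two blocks of a vector by $S_1$ and $S_2$.

*Step 2: the error terms.* By (3.2), $W|X_{v'}-z'|\le C(\varepsilon+h'^\theta)$ and $W|X_v-z|\le C(\varepsilon+h^\theta)$. Together with (2.1), this gives
$$\|W[\sigma(u(r,w))-\sigma(z')]\|_{4p}\le C\big(\varepsilon+(h'+|w-y|)^\theta\big),$$
and the same bound with $(z,h,x)$ in place of $(z',h',y)$. We deduce that
$$\|WR_2\|_{\mathcal H,4p}\le Ch'^\gamma(\varepsilon+h'^\theta),\qquad\|WR_1\|_{\mathcal H,4p}\le C\Delta^{-\eta_1}(h\wedge\Delta)^\gamma(\varepsilon+h^\theta).$$
Indeed, (1.3) gives the first bound, and the second when $h<\Delta$. When $h\ge\Delta$, we have $WR_1=(G_v-G_{v'})Z$ with $Z=W[\sigma(u(r,\cdot))-\sigma(z')]$. Lemma 4.1 and Proposition 2.2 bound its norm by $C\Delta^\alpha(\varepsilon+h^\theta)+Ch^\gamma\Delta^\alpha$, as required.

Likewise, by (2.1) and Proposition 2.2,
$$\|B_2\|_{2p}\le Ch',\qquad\|B_1\|_{2p}\le C\Delta^{-\eta_1}(h\wedge\Delta)^\gamma.$$

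Now divide by $S_1$ and $S_2$. Use $h'\le h$, $\theta\le1/2$, and the inequality $(\varepsilon+a)/(\varepsilon+a')\le\max(1,a/a')$. The result is
$$\|\Lambda H\|_{\mathcal H}\le Ch'^{-1/2},\qquad\|W\Lambda R\|_{\mathcal H,4p}\le C\Delta^{-\eta_1}h'^{\theta-1/2},\qquad\|\Lambda B\|_{2p}\le C\Delta^{-\eta_1}h'^{-1/2}.$$
Therefore

$$\|W^2\Xi\|_{2p}\le C\Delta^{-2\eta_1}h'^{\theta-1}.\tag{3.3}$$

*Step 3: conclusion.* Let $S_0=\varepsilon+\Delta^\gamma$ and $Q=1+\Delta^{-\gamma}|X_v-X_{v'}|$. By Proposition 2.2, $\|Q\|_{2p}\le C\Delta^{-\eta_1}$. By (3.2),
$$ch'^{3/2}S_0\le S_1\le CS_0,\qquad S_2\ge ch'^{3/2},$$
so $(\det\Sigma)^{-1/2}\le Ch'^{-3d}S_0^{-d}$. Since $|z-z'|\le|Y_1|+|X_v-X_{v'}|$, we also have
$$\Delta^\gamma+|z-z'|\le CS_0\,Q\,(1+|\Lambda Y|).$$
As $(1+|\Lambda Y|)^dW^p$ is bounded, these inequalities give

$$(\det\Sigma)^{-1/2}W^p\le Ch'^{-3d}Q^d\,(\Delta^\gamma+|z-z'|)^{-d}.\tag{3.4}$$

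At $r=0$ we have $Q=1$ and $h'\ge\min I$, so (3.4) yields $F(0)\le C(\Delta^\gamma+|z-z'|)^{-d}$. In the integrand of Lemma 2.3, use (3.4) for one factor $W$ and (3.3) for the rest. Since $Q^{d/p}\le Q$, the Cauchy–Schwarz inequality gives
$$E[F(s)]^{1/p}\le C(\Delta^\gamma+|z-z'|)^{-d/p}\Big(1+\Delta^{-3\eta_1}\int_0^s(s-r)^{\theta-1-3d/p}\,dr\Big).$$
The integral is finite because $3d/p<\theta$. It remains to take $p$-th powers and recall that $3p\eta_1\le\eta$. $\square$

### 3.3 Proof of Theorem 3.1

Put $\kappa=d+\delta-n/\gamma$, and let $\pi$ be a probability measure on $A$ with $\mathcal E_\kappa(\pi)<\infty$. Restricting $\pi$ to a compact subset of $A$ of mass at least $1/2$, and normalizing, multiplies the energy by at most $4$. So we may assume that $\operatorname{supp}\pi$ is a compact subset of $A$.

Take $h_0,\varepsilon_0$ from Proposition 3.3. Let $\mathcal D_0\subset\mathcal D$ be a set of positive $n$-dimensional Lebesgue measure on which $\Delta\le h_0$. For $\varepsilon\le\varepsilon_0$, define
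$$J_\varepsilon=\int_{\mathcal D_0}dv\int\pi(dz)\,F^\varepsilon_{v,z}(t)\,\Pi^\varepsilon_{v,z}(t).$$
By Proposition 3.3, $E[J_\varepsilon]\ge c_1>0$.

Let $v,v'\in\mathcal D_0$ with $s\le t$. Then $s\in[t-h_0,t]$, and $F^\varepsilon_{v,z}\Pi^\varepsilon_{v,z}$ is a supermartingale on this interval. Conditioning on the past at time $s$, and then bounding both weights by $1$, we get
$$E\big[(F^\varepsilon_{v,z}\Pi^\varepsilon_{v,z})(t)\,(F^\varepsilon_{v',z'}\Pi^\varepsilon_{v',z'})(s)\big]\le E[F^\varepsilon_{v,z}(s)F^\varepsilon_{v',z'}(s)].$$
Let $\kappa'$ be the point of $[0,d]$ nearest to $\kappa$. Then $\gamma(d-\kappa')<n$, and we choose $\eta>0$ with $\eta+\gamma(d-\kappa')<n$. By Proposition 3.4, the last expectation is at most
$$C\Delta^{-\eta-\gamma(d-\kappa')}|z-z'|^{-\kappa'}\le C\Delta^{-\eta-\gamma(d-\kappa')}\,\mathsf K_\kappa(|z-z'|).$$
This power of $\Delta$ is integrable on $\mathcal D_0\times\mathcal D_0$, so $E[J_\varepsilon^2]\le C\mathcal E_\kappa(\pi)$.

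By the Paley–Zygmund inequality, $P\{J_\varepsilon\ge c_1/2\}\ge c/\mathcal E_\kappa(\pi)$. Hence, with at least this probability, $J_{1/j}\ge c_1/2$ for infinitely many $j$. On the other hand, if the compact sets $u(\mathcal D)$ and $\operatorname{supp}\pi$ are disjoint, then $F^\varepsilon_{v,z}(t)\to0$ uniformly on $\mathcal D\times\operatorname{supp}\pi$, so that $J_\varepsilon\to0$. Therefore
$$P\{u(\mathcal D)\cap A\ne\emptyset\}\ge c/\mathcal E_\kappa(\pi).$$
Taking the supremum over $\pi$ proves the theorem. $\square$

## 4. Appendix

The two lemmas below concern only the fundamental solution. The time $r$ is fixed and omitted from the notation.

**Lemma 4.1.** *Assume one of Cases 1–4. Let $\alpha\in\,]0,\bar\alpha[$, $p\ge2$, $\Delta\le1$ and $r<t$. For any random field $Z$ on $\mathbb R^k$, constant in Case 1,*
$$\|(G_v-G_{v'})Z\|_{\mathcal H,p}\le C\Delta^\alpha\sup_{|w-y|\le h+\Delta}\|Z(w)\|_p+Cg'(h)^{1/2}\sup_{|w-w'|\le\Delta}\|Z(w)-Z(w')\|_p.$$

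*Proof.* Both measures are supported in $\{|w-y|\le h+\Delta\}$. Denote the first supremum by $Z^*$.

*Case 1.* Use (1.5) and $\min(\Delta^2,4|\xi|^{-2})\le C\Delta^{2(1-\alpha_0)}(1+|\xi|^2)^{-\alpha_0}$.

*Case 2.* Here $|G_v-G_{v'}|=\frac12 1_U$ for a set $U$ of length at most $2\Delta$. Since $\int_U\int_U|w-w'|^{-\beta}dw\,dw'\le C\Delta^{2\gamma}$, the claim follows from (1.3).

*Case 3.* Here $\alpha<1/2$ and $G_v(w)=(2\pi)^{-1}(h^2-|w-x|^2)_+^{-1/2}$. Put $\tilde G_v(w)=h^\alpha(h^2-|w-x|^2)_+^{-1/2-\alpha}$. We claim that
$$|G_v-G_{v'}|\le C\Delta^\alpha(\tilde G_v+\tilde G_{v'}).$$
The numbers $\rho=h-|w-x|$ and $\rho'=h'-|w-y|$ differ by at most $\Delta$, and $G_v\le C\rho^\alpha\tilde G_v$ where $\rho>0$. If $\rho,\rho'\le2\Delta$, the claim follows term by term. Otherwise both exceed $\Delta$. The two factors $h\pm|w-x|$ then have relative variation at most $\Delta/\rho$ when $v$ is replaced by $v'$, and stay comparable. So $|G_v-G_{v'}|\le C(\Delta/\rho)G_v\le C\Delta^\alpha\tilde G_v$.

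In the plane, the Fourier transform of $(1-|w|^2)_+^{-1/2-\alpha}$ is $c|\xi|^{\alpha-1/2}J_{1/2-\alpha}(|\xi|)$, which is $O((1+|\xi|)^{\alpha-1})$ [10, Appendix B]. By scaling,
$$\|\tilde G_v\|_{\mathcal H}^2\le C\int(1+|\xi|^2)^{\alpha-1}\mu(d\xi).$$
This is the integral of $f$ against a Bessel kernel that is $O(|w|^{-2\alpha})$ at the origin and decays exponentially. It is finite by (C2), and (1.3) concludes.

*Case 4.* We have $g'(h)\le Ch^{2\gamma}$, so for $h\le2\Delta$ it suffices to apply (1.3) to each term. Let $h>2\Delta$, so that $h'\ge h/2$. Put $T_1\omega=x+h\omega$ and $T_0\omega=y+h'\omega$. These differ by at most $\Delta$ on the unit ball. Let $\Psi_i$ be the image of $Z(T_0\omega)\nu(d\omega)$ under $T_i$. Then $G_{v'}Z=h'\Psi_0$, and
$$(G_v-G_{v'})Z=G_v\,(Z-Z\circ T_0T_1^{-1})+(h-h')\Psi_1+h'(\Psi_1-\Psi_0).$$
By (1.3), the first term gives the second term of the lemma, and the second has norm at most $C\Delta h^{\gamma-1}Z^*\le C\Delta^\gamma Z^*$. For the third,
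$$\|\Psi_1-\Psi_0\|_{\mathcal H}^2=\iint Z(T_0\omega)Z(T_0\omega')\,D\,\nu(d\omega)\nu(d\omega'),\qquad D=\sum_{i,j=0}^1(-1)^{i+j}f(T_i\omega-T_j\omega').$$
With $\beta'=\beta+2\alpha<2$, we claim that
$$|D|\le C\Delta^{2\alpha}\sum_{i,j}|T_i\omega-T_j\omega'|^{-\beta'}.$$
Let $w=T_0\omega-T_0\omega'$. If $|w|<4\Delta$, all four arguments have norm at most $6\Delta$, and the claim holds term by term. If $|w|\ge4\Delta$, then $D$ is a second difference of $f$ at $w$, with steps of length at most $\Delta$. On the ball of radius $|w|/2$ about $w$, (C3) bounds the $\mu_0$-Hölder constant of $\nabla f$ by $C|w|^{-\beta-1-\mu_0}$. Hence $|D|\le C(\Delta/|w|)^{1+\mu_0}|w|^{-\beta}$, which suffices because $2\alpha<1+\mu_0$.

The integral of $|T_i\omega-T_j\omega'|^{-\beta'}$ against $\nu\otimes\nu$ is the mutual energy of two images of $\nu$ for the Riesz kernel of exponent $\beta'$. By the Cauchy–Schwarz inequality and (1.4) with $\beta'$ in place of $\beta$, it is at most $Ch^{-\beta'}$. Minkowski's inequality now gives
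$$h'\|\Psi_1-\Psi_0\|_{\mathcal H,p}\le C\Delta^\alpha h^{1-\beta'/2}Z^*\le C\Delta^\alpha Z^*.\qquad\square$$

**Lemma 4.2.** *Assume (C1). There is $c>0$ such that for $r<s\le t$ and $\lambda,\lambda'\in\mathbb R$,*
$$\|\lambda G_v+\lambda'G_{v'}\|_{\mathcal H}\ge c|\lambda|(h\wedge\Delta)^\gamma.$$

*Proof.* We may assume $\Delta>0$. In polar coordinates, the square of the left-hand side is
$$c\int_{S^{k-1}}d\omega\int_{\mathbb R}|P_\omega(\rho)|^2|\rho|^{-1-2\gamma}d\rho,$$
where, with $a=\omega\cdot(x-y)$,
$$P_\omega(\rho)=\lambda\big(e^{i\rho(a+h)}-e^{i\rho(a-h)}\big)+\lambda'\big(e^{i\rho h'}-e^{-i\rho h'}\big).$$
For a fixed positive proportion of the directions $\omega$, we have $a\ge|x-y|/2$. The frequency $a+h$ then exceeds the other three by at least $\ell=(h\wedge\Delta)/2$.

Let $\Theta$ be a Schwartz function whose Fourier transform equals $1$ at the origin and vanishes outside $]-1,1[$. For these directions,
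$$\lambda=\int_{\mathbb R}P_\omega(\rho)\,e^{-i\rho(a+h)}\,\ell\,\Theta(\ell\rho)\,d\rho.$$
The Cauchy–Schwarz inequality gives $\lambda^2\le C\ell^{-2\gamma}\int|P_\omega(\rho)|^2|\rho|^{-1-2\gamma}d\rho$. Integrating over $\omega$ proves the lemma. $\square$
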